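\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\ETrans}{ETrans}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting and cancellation over non-noetherian rings]
{An elementary proof of splitting and cancellation for projective
modules over $R[X]$ and $R[X,1/X]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\it Mathematics Subject Classification: 13C10, 13B25, 19A13.}

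\vskip3mm

\noindent{\it Key words: unimodular elements, cancellation,
transvections, non-noetherian rings.}

\vskip3mm

\begin{abstract}
Let $R$ be any commutative ring of dimension $d$, and let $S$ be $R[X]$
or $R[X,1/X]$. We give a short, self-contained proof that every finitely
generated projective $S$-module of rank at least $d+1$ has a unimodular
element and is cancellative. This contains a theorem of Gupta, who
assumed that the rank is at least $\dim S$ or that a unimodular element
is given, and it answers his question whether rank $d+1$ is enough.
\end{abstract}

\section{Introduction}

An element $p$ of a projective module $P$ is \emph{unimodular} if some
linear form on $P$ takes the value $1$ at $p$. The module $P$ is
\emph{cancellative} if every projective module stably isomorphic to $P$
is isomorphic to $P$.

Let $R$ be a ring of dimension $d$, and let $S=R[X]$ or $R[X,1/X]$.
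Suppose first that $R$ is noetherian. Projective $R$-modules of rank at
least $d+1$ have unimodular elements and are cancellative, by the
theorems of Serre and Bass \cite{bass}. The same bound works for
projective $S$-modules, by Plumstead \cite{plum} for polynomials and
Mandal \cite{mandal} for Laurent polynomials. For several variables see
\cite{blr, lindel}.

Heitmann \cite{heit} removed the noetherian hypothesis from the theorems
of Serre and Bass. Over $S$ there are two further obstacles. The
dimension of $S$ can be as large as $2d+1$ \cite{seid}, and a projective
module need not become free on inverting a nonzero divisor of $R$.
Yengui \cite{yengui} and Abedelfatah \cite{abed} proved that stably free
$S$-modules of rank at least $d+1$ are free. Keshari \cite{keshari}
obtained cancellation in these ranks under a generic freeness
hypothesis. The closest earlier work is that of Gupta \cite{gupta}. His
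main theorem says that a projective $S$-module of rank $r$ has a
unimodular element if $r\geq\dim S$, and is cancellative if it has a
unimodular element and $r\geq d+1$. He asked whether $r\geq d+1$ alone
gives both conclusions \cite[Question 5.3]{gupta}.

We give a simpler proof of his results, which also answers this
question. Put $\xi=X$ if $S=R[X]$, and $\xi=X-1$ if $S=R[X,1/X]$.

\begin{theorem}{\rm(Theorem \ref{lift})}\label{A}
If $P$ is a projective $S$-module of rank at least $d+1$, then $P$ has a
unimodular element, and every unimodular element of $P/\xi P$ lifts to a
unimodular element of $P$.
\end{theorem}

This is \cite[Theorem 1.1]{gupta} with $d+1$ in place of $\dim S$. The
next statement is \cite[Theorem 1.2]{gupta}; the notation is explained
in Definition \ref{moves}.

\begin{theorem}{\rm(Theorem \ref{trans})}\label{B}
If $P$ is a projective $S$-module of rank at least $d+1$ with a
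unimodular element, then the action of $\ETrans(S\oplus P,I)$ on
$\Um(S\oplus P,I)$ is transitive for every ideal $I$ of $R$.
\end{theorem}

The two statements combine to give the main result.

\begin{theorem}{\rm(Theorem \ref{main})}\label{C}
Every projective $S$-module of rank at least $d+1$ has a unimodular
element and is cancellative.
\end{theorem}

The proof in \cite{gupta} uses Heitmann's theorem for projective
modules, Horrocks' theorem, a local-global principle for transvections,
Quillen's splitting lemma, excision rings and repeated applications of
Roitman's method. None of these results is needed here, nor are the
theorems of Yengui and Abedelfatah. We assume only basic commutative
algebra. Each of the two obstacles is removed by a short lemma.

\begin{itemize}
\item We never use $\dim S$. We first make one entry $g$ of a row
nonzero on the relevant fibres of $S$ over $R$. Chains of primes
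containing $g$ then contract to chains of the same length in $R$
(Lemma \ref{dim}).
\item We do not look for a nonzero divisor that makes $P$ free. By
Zorn's lemma, a counterexample can be chosen so that the theorem holds
modulo every nonzero element of $R$. Any non-nilpotent $s$ with $P_s$
free is then good enough (Lemma \ref{zorn}).
\end{itemize}

The remaining ideas are borrowed. Lemma \ref{sr} is Heitmann's stable
range theorem, with the proof of Coquand, Lombardi and Quitt\'e
\cite{clq}; for its localized form see \cite{abed, gupta}. The passage
from $P$ to rows and the substitution $X\mapsto bX$ come from Lindel
\cite{lindel}. The transfer of row operations to $P$ appears in
\cite[Lemma 3.10]{dk}, and again in \cite{keshari, gupta, gg}. The
restricted operations we use and Lemma \ref{other} go back to van der
Kallen \cite{vdk}. Lowering the degree of a monic entry is Suslin's
method; see \cite{vs} and \cite[Chapter III]{lam}. Inverting $s$ and
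$1+sR$ to lower the dimension is a familiar device, as in
\cite{plum, roit, yengui}.

Section 2 contains the three lemmas common to both proofs. Sections 3
and 4 prove Theorems \ref{B} and \ref{A}, each by reduction to one
proposition about rows. Section 5 deduces Theorem \ref{C}.

{\bf Rings are commutative with identity, and projective modules are
finitely generated. From now on $R$ is a ring of dimension at most $d$,
where $0\leq d<\infty$.}

\section{Preliminaries}

The zero ring has dimension $-1$, and a module of rank $r$ has rank $r$
at every prime. We write $\xi=X-\eps$, where $\eps=0$ for $S=R[X]$ and
$\eps=1$ for $S=R[X,1/X]$. Evaluation at $\eps$ identifies $S/\xi S$
with $R$.

\begin{definition}{\rm(Order ideal)}
For a projective $S$-module $P$ and $p\in P$, put $P^*=\Hom_S(P,S)$ and
$O(p)=\{\phi(p):\phi\in P^*\}$. Thus $p$ is unimodular exactly when
$O(p)=S$. We write $\Um(P)$ for the set of such $p$.
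\end{definition}

If $P$ is a direct summand of $S^n$, then $O(p)$ is generated by the
coordinates of $p$. Hence $O(p)$ commutes with base change. In
particular $p$ is unimodular if it is so modulo a nil ideal, or if it is
so both modulo an element $s$ and after inverting $s$.

\begin{lemma}\label{sr}
Let $T$ be a multiplicative subset of a ring $A$ with $\dim T^{-1}A<n$.
If the ideal $(x,y_1,\ldots,y_n)$ of $A$ meets $T$, then
$(y_1+t_1x,\ldots,y_n+t_nx)$ meets $T$ for some $t_1,\ldots,t_n\in A$.
\end{lemma}

\begin{proof}
If $n=0$, then $0\in T$ and there is nothing to prove. Let $n>0$, and
put
\[
J=Ay_n+\{w\in A: wy_n\text{ is nilpotent}\}.
\]
If a minimal prime $\p$ contains $y_n$, then $y_n$ is nilpotent in
$A_\p$, so $wy_n$ is nilpotent for some $w\notin\p$. Thus no minimal
prime contains $J$, and $\dim T^{-1}(A/J)<n-1$. By induction there are
$t_1,\ldots,t_{n-1}$ such that $K+J$ meets $T$, where
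$K=(y_i+t_ix: i<n)$. So $K+(y_n,w)$ meets $T$ for some $w$ with $wy_n$
nilpotent.

Take $t_n=w$. Let $\p$ be a prime containing $K$ and $y_n+wx$. Since
$y_n\cdot wx$ is nilpotent, $\p$ contains both $y_n$ and $wx$. Hence it
contains $K+(y_n,w)$ or $(x,y_1,\ldots,y_n)$, and in either case it
meets $T$. As this holds for every such $\p$, the ideal $K+(y_n+wx)$
meets $T$.
\end{proof}

\begin{lemma}\label{dim}
Let $g\in S$ and let $T$ be a multiplicative subset of $S$. Suppose
that, for each prime $\q$ of $S$ containing $g$ and disjoint from $T$,
the prime $\p=\q\cap R$ is not maximal and $g\notin\p S$. Then
$\dim T^{-1}(S/gS)<d$.
\end{lemma}

\begin{proof}
Those primes $\q$ that lie over a given $\p$ correspond to nonzero
primes of the principal ideal domain $S\otimes_R R_\p/\p R_\p$, so they
are pairwise incomparable. A chain of primes $\q$ therefore contracts to
a chain, of the same length, of non-maximal primes of $R$. Its length is
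less than $d$.
\end{proof}

\begin{lemma}\label{zorn}
Let $P$ be a projective $S$-module of rank $r$, and let $\Sigma$ be a
nonempty subset of $P$ containing no unimodular element. After replacing
$R$ by a suitable quotient, and $S$, $P$, $\Sigma$ by their reductions,
the following hold.
\begin{itemize}
\item[(1)] $\Sigma$ contains no unimodular element, but for each nonzero
$t\in R$ it contains an element that is unimodular modulo $t$.
\item[(2)] There are a nonzero $s\in R$ and linear maps
$\iota:S^r\to P$ and $\pi:P\to S^r$ such that $\iota\pi$ and $\pi\iota$
are both multiplication by $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the ideals $\mathfrak a$ of $R$ such that
$O(p)+\mathfrak aS\neq S$ for all $p\in\Sigma$. The zero ideal is one of
them, and so is the union of any nonempty chain of them. Choose a
maximal one by Zorn's lemma, and replace $R$ by the nonzero ring
$R/\mathfrak a$. This gives (1).

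Let $\p$ be a minimal prime of $R$, and localize at $R\setminus\p$. The
ideal $\p S_\p$ is nil and $S_\p/\p S_\p$ is a principal ideal domain.
So $P_\p/\p P_\p$ is free, and a basis lifts to a basis of $P_\p$. As
$P$ is finitely presented, we can clear denominators in an isomorphism
$S_\p^r\to P_\p$, in its inverse, and in the two equations saying that
they are inverse. This gives (2) with $s\notin\p$.
\end{proof}

\section{Action of transvections}

\begin{definition}{\rm(Elementary transvections, $I$-moves)}\label{moves}
Let $P$ be a projective $S$-module, $Q=S\oplus P$, and $I$ an ideal of
$R$. For $q\in P$ and $\phi\in P^*$ define automorphisms of $Q$ by
\[
e_q(a,p)=(a,p+aq),\qquad e^*_\phi(a,p)=(a+\phi(p),p).
\]
They generate the group $\ETrans(Q)$. Its smallest normal subgroup
containing all $e_q$ with $q\in IP$ and all $e^*_\phi$ with
$\phi\in IP^*$ is $\ETrans(Q,I)$. Put
\begin{align*}
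\Um^1(Q,I)&=\{(a,p)\in\Um(Q): a\in 1+IS\},\\
\Um(Q,I)&=\{(a,p)\in\Um^1(Q,I): p\in IP\}.
\end{align*}
An \emph{$I$-move} is a map $e_q$ with $q\in P$ arbitrary, or a map
$e^*_\phi$ with $\phi\in IP^*$. We write $v\sim w$ if a sequence of
$I$-moves takes $v$ to $w$.
\end{definition}

The $I$-moves preserve $\Um^1(Q,I)$, and moves over a quotient of $R$
lift to moves over $R$. Let $(a,p)\in\Um^1(Q,I)$, and suppose that
$\phi(p)=1-y$ for some $\phi\in P^*$. Applying $e^*_{(1-a)\phi}$ and
then $e_{-p}$ gives
\begin{equation}\label{two}
(a,p)\sim\bigl(1-(1-a)y,\ (1-a)y\,p\bigr).
\end{equation}
In particular $(a,p)\sim(1,0)$ when $p$ is unimodular.

We first treat $P=S^r$, whose elements we write as $c=(c_1,\ldots,c_r)$.

\begin{lemma}\label{other}
Let $(a,c)\in\Um^1(S\oplus S^r,I)$. By $I$-moves one can add to $c_i$
any element of the ideal generated by $a$ and the $c_j$ with $j\neq i$,
leaving the other entries unchanged.
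\end{lemma}

\begin{proof}
Adding a multiple of $a$ is a move. Since $y=ay+(1-a)y$ for $y\in S$, it
is enough to add $xc_j$ with $x\in IS$. To do so, add $xc_j$ to the
first entry, add the first entry to $c_i$, subtract $xc_j$ from the
first entry, and subtract the first entry from $c_i$.
\end{proof}

\begin{proposition}\label{row}
If $r\geq\max\{2,d+1\}$, then $(a,c)\sim(1,0)$ for every
$(a,c)\in\Um^1(S\oplus S^r,I)$.
\end{proposition}

\begin{proof}
We use Lemma \ref{other} freely, and keep the same names for the entries
after each move.

\smallskip
\noindent{\bf Step 1:} {\it Making $c_1$ monic.}
Let $T$ be the set of monic polynomials in $R[X]$; if $S=R[X,1/X]$,
require also that the constant term be $1$. In both cases
$S/hS=R[X]/(h)$ for $h\in T$. Replace $c_r$ by
\[
c_r+X^Na+X^{2N}c_1+\cdots+X^{rN}c_{r-1},
\]
with $N$ so large that no two summands share a monomial. As the row is
unimodular, the coefficients of the new $c_r$ generate $R$. So
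$c_r\notin\p S$ for every prime $\p$ of $R$. If $\m$ is a maximal ideal
of $R$, every nonzero element of $S/\m S$ divides the image of an
element of $T$. Hence every prime containing $\m$ and $c_r$ meets $T$,
and Lemma \ref{dim} gives $\dim T^{-1}(S/c_rS)<d\leq r-1$.

Apply Lemma \ref{sr} in $S/c_rS$ to $x=(1-a)c_1$ and the $r-1$ elements
$a,c_2,\ldots,c_{r-1}$. Together they generate the unit ideal, because
$c_1=x+ac_1$. Multiples of $x$ can be added to these entries by
$I$-moves. So we may assume that the ideal $(a,c_2,\ldots,c_r)$ contains
some $h\in T$. Choose $u\in R[X]$ with $u\equiv c_1\pmod h$, and replace
$c_1$ by $u+(X^N+1-u(0))h$ with $N$ large. Now $c_1=f$ lies in $T$ and
has degree $n\geq1$.

We have $S=fS\oplus R\oplus RX\oplus\cdots\oplus RX^{n-1}$ as
$R$-modules, so we can divide by $f$ with remainder. Dividing
$a-1\in IS$ gives a quotient in $IS$ and a remainder in $IR[X]$. Thus
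$I$-moves replace $a,c_2,\ldots,c_r$ by their remainders. The resulting
row is unimodular over $R[X]$, since $S/fS=R[X]/(f)$. We may therefore
assume that $S=R[X]$.

\smallskip
\noindent{\bf Step 2:} {\it Lowering the degree.}
Suppose that $c_1=f$ is monic of degree $n\geq2$. The ring $B=R[X]/(f)$
is free over $R$ on $1,X,\ldots,X^{n-1}$. Let $L$ be the ideal of $B$
generated by the $r-1$ entries $a,c_3,\ldots,c_r$. Let $C$ be the ideal
of $R$ generated by their $n(r-1)$ coordinates in this basis, and put
$x=(1-a)c_2$.

We have $xB+L=B$ and $L\subset CB$. Nakayama's lemma for the finite
$R$-module $B/xB$ gives $\nu\in1+C$ with $\nu\in xB$. Now
$n(r-1)\geq r>d$. By Lemma \ref{sr}, with $A=R$ and $T=\{1\}$, we can
add multiples of $\nu$ to the coordinates so that they generate $R$.
Modulo $f$, this amounts to adding multiples of $x$ to
$a,c_3,\ldots,c_r$, which can be done by $I$-moves. So we may assume
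that $C=R$.

Let $\lambda:B\to R$ be the coordinate of $X^{n-1}$. For each maximal
ideal $\m$ of $R$, some $y\in L$ is nonzero in $B/\m B$, say of degree
$k<n$ there. Then $\lambda(X^{n-1-k}y)\notin\m$. Hence the ideal
$\lambda(L)$ is $R$. Choose $\ell\in L$ with $\lambda(c_2+\ell)=1$, and
replace $c_2$ by the remainder of $c_2+\ell$ modulo $f$. Now $c_2$ is
monic of degree $n-1$. Exchange the roles of $c_1$ and $c_2$ and repeat.

\smallskip
\noindent{\bf Step 3:} {\it Degree one.}
We have reached $c_1=X-t$ with $t\in R$. Division as in Step 1 replaces
the other entries by their values at $t$. These generate $R$, so we can
make $c_1=1$. Then \eqref{two} finishes the proof.
\end{proof}

\begin{theorem}\label{trans}
Let $P$ be a projective $S$-module of rank $r\geq d+1$ with a unimodular
element, let $Q=S\oplus P$, and let $I$ be an ideal of $R$. Then
$v\sim(1,0)$ for every $v\in\Um^1(Q,I)$, and $\ETrans(Q,I)$ is
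transitive on $\Um(Q,I)$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{p: v\sim(a,p)\text{ for some }a\}$. Then $v\sim(1,0)$ if
and only if $\Sigma$ contains a unimodular element. One direction is
\eqref{two}, and the other holds because $(1,0)\sim(1,q)$ for all
$q\in P$. Suppose that $\Sigma$ contains none. Since moves lift, the
reduction of $\Sigma$ modulo an ideal of $R$ is the set attached to the
reduction of $v$. So we may assume (1) and (2) of Lemma \ref{zorn}.

\smallskip
\noindent{\bf Case 1:} $r\geq2$.
By (1), $v$ can be moved to a pair whose second component is unimodular
modulo $s$. Then \eqref{two}, with $y\in sS$, gives $v\sim(a,p)$ with
$a\in1+sIS$ and $p\in sP$. By (2), $p=\iota(c)$ for some $c\in S^r$. The
row $(a,c)$ is unimodular, because $O(p)\subset(c_1,\ldots,c_r)$. By
Proposition \ref{row}, a sequence of $sI$-moves takes $(a,c)$ to
$(1,0)$. The map $1\oplus\iota$ carries these to $I$-moves on $Q$.
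Indeed, for $u\in S^r$ and $\psi\in I(S^r)^*$,
\[
(1\oplus\iota)\,e_u=e_{\iota(u)}\,(1\oplus\iota),\qquad
(1\oplus\iota)\,e^*_{s\psi}=e^*_{\psi\pi}\,(1\oplus\iota).
\]
Hence $v\sim(1,0)$, a contradiction.

\smallskip
\noindent{\bf Case 2:} $r=1$, so that $d=0$.
If $R$ had an idempotent $e\neq0,1$, then by (1) we would have
$v\sim(1,0)$ over $R/eR$ and over $R/(1-e)R$, hence over their product
$R$. So $R$ is zero-dimensional with no such idempotent, and therefore
has a single prime ideal $\m$, which is nil. Over the field $R/\m$ we
have $v\sim(1,0)$: if $I\subset\m$, the first entry is already $1$, and
otherwise we use the Euclidean algorithm. So some element of $\Sigma$ is
unimodular modulo $\m$, and hence unimodular. This is again a
contradiction.

\smallskip
Finally, let $v\in\Um(Q,I)$, and let $\tau$ be a product of $I$-moves
with $\tau v=(1,0)$. The normal subgroup $\ETrans(Q,I)$ contains the
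factors $e^*_\phi$ of $\tau$, and the maps $e_q$ form a group. So
$\tau=e_q\sigma$ with $q\in P$ and $\sigma\in\ETrans(Q,I)$. Now
$(1,-q)=\sigma v\equiv(1,0)$ modulo $I$. Thus $q\in IP$ and
$\tau\in\ETrans(Q,I)$.
\end{proof}

\section{Existence of unimodular elements}

This section does not use Section 3. We again begin with rows.

\begin{proposition}\label{subst}
Let $r\geq d+1$, $s\in R$ and $c\in S^r$. If $c(\eps)$ is unimodular
over $R_s$, then some $c'\in c+s\xi S^r$ is unimodular over $S_s$.
\end{proposition}

\begin{proof}
It suffices to treat $S=R[X]$, with $\xi=X-\eps$ for an arbitrary
$\eps\in R$. The Laurent case follows by taking $\eps=1$, applying the
result to a row $X^Nc\in R[X]^r$, and dividing by $X^N$.

Adding $s\xi X^N$ to $c_1$, with $N$ large, we may assume that $s$ is a
coefficient of $c_1$. Put $T=\{s^kb: k\geq0,\ b\in1+sR\}$. A prime $\p$
of $R$ disjoint from $T$ satisfies $s\notin\p$ and $\p+sR\neq R$. So it
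is not maximal, and $c_1\notin\p S$. By Lemma \ref{dim},
$\dim T^{-1}(S/c_1S)<d\leq r-1$.

The hypothesis on $c(\eps)$ shows that the ideal $(s\xi,c_1,\ldots,c_r)$
contains a power of $s$. By Lemma \ref{sr}, after adding multiples of
$s\xi$ to $c_2,\ldots,c_r$ we have
\[
s^kb\in(c_1,\ldots,c_r)\quad\text{for some } k\geq0,\ b\in1+sR.
\]
None of these changes alters $c(\eps)$. Let $c'$ be obtained from $c$ by
the substitution
\[
X\longmapsto \eps+b\xi=X+(b-1)\xi .
\]
Then $c'\equiv c\pmod{s\xi}$ and $c'\equiv c(\eps)\pmod b$. The
substitution fixes $R$, so the ideal generated by the entries of $c'$
still contains $s^kb$. Over $S_s$ this ideal contains $b$, and hence the
entries of $c(\eps)$. It is therefore the unit ideal.
\end{proof}

\begin{theorem}\label{lift}
Let $P$ be a projective $S$-module of rank $r\geq d+1$. Then the map
$\Um(P)\to\Um(P/\xi P)$ is onto, and $\Um(P)$ is not empty.
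\end{theorem}

\begin{proof}
For the first assertion let $\Sigma$ be the set of all lifts of a given
unimodular element of $P/\xi P$. For the second let $\Sigma=P$. Suppose
that $\Sigma$ contains no unimodular element. Both descriptions of
$\Sigma$ pass to quotients of $R$, so we may assume (1) and (2) of Lemma
\ref{zorn}. Choose $p\in\Sigma$ unimodular modulo $s$, and put
$c=\pi(p)$.

We may assume that $c(\eps)$ is unimodular over $R_s$. In the first case
this is automatic, because $\pi$ is an isomorphism over $S_s$. In the
second, apply Lemma \ref{sr} with $A=R$, $x=s^2$ and $T$ the powers of
$s$. It gives $u\in R^r$ with $c(\eps)+s^2u$ unimodular over $R_s$, and
we replace $p$ by $p+s\,\iota(u)$.

By Proposition \ref{subst}, applied to $s^2$, there is $w\in S^r$ such
that $c+s^2\xi w$ is unimodular over $S_s$. Put
\[
q=p+s\xi\,\iota(w)\in\Sigma .
\]
Then $q$ is unimodular modulo $s$, since $q\equiv p$. It is unimodular
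over $S_s$, since $\pi(q)=c+s^2\xi w$. So $q$ is unimodular, a
contradiction.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $R$ be a ring of dimension at most $d$, let $S=R[X]$ or $R[X,1/X]$,
and let $P$ be a projective $S$-module of rank at least $d+1$. Then $P$
has a unimodular element, and $Q\oplus P\cong Q\oplus P'$ implies
$P\cong P'$ for all projective $S$-modules $Q$ and $P'$.
\end{theorem}

\begin{proof}
The first assertion is part of Theorem \ref{lift}. For the second, add a
complement of $Q$ to obtain $S^n\oplus P\cong S^n\oplus P'$. Every
$S^k\oplus P$ has rank at least $d+1$, so by induction we may take
$n=1$. An isomorphism $S\oplus P'\to S\oplus P$ sends $(1,0)$ to a
unimodular element $v$ with $(S\oplus P)/Sv\cong P'$. By Theorem
\ref{trans} with $I=R$, an automorphism of $S\oplus P$ takes $v$ to
$(1,0)$. Hence $P'\cong P$.
\end{proof}

If $\dim R=d$, then $\dim S\geq d+1$. So Theorems \ref{lift} and
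\ref{main} contain \cite[Theorem 1.1]{gupta} and both cases of
\cite[Theorem 1.3]{gupta}. They also give \cite[Theorem 1.4]{gupta}
without its hypothesis that $R$ be of finite type over a Pr\"ufer
domain.

The bound $d+1$ cannot be lowered in general. The tangent module of the
real $2$-sphere is stably free of rank $2$ over a ring $R$ of dimension
$2$, and has no unimodular element. Setting $X=\eps$ shows that its
extension to $S$ has no unimodular element either. That extension is
stably free but not free, so it is not cancellative.

Lemma \ref{dim} depends on the fibres of $S$ over $R$ having dimension
one. Our argument therefore does not settle the following question,
which has a positive answer for noetherian $R$ \cite{blr, lindel}.

\begin{question}
Does Theorem \ref{main} hold for
$S=R[X_1,\ldots,X_n,Y_1^{\pm1},\ldots,Y_m^{\pm1}]$?
\end{question}

\end{document}
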